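\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{array}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\widehat{\otimes}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Projectivity of ideals in group algebras and Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the projective closed ideals of $\ell^1(G)$ for every discrete group $G$: they are the ideals generated by a central idempotent. If $G$ is $C^*$-simple, then no non-trivial closed ideal of $\ell^1(G)$ is even flat. On the dual side, an operator projective closed ideal in the Fourier algebra of any locally compact group has an open hull. This leads to a complete description of such ideals for amenable [SIN]-groups, and of the projective closed ideals of $L^1(G)$ for every locally compact abelian group.
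\end{abstract}

\maketitle

\section{Introduction}

The closed ideals of a Banach algebra are its most natural modules, and deciding which of them are projective is one of the oldest problems of topological homology. In 1970 Helemskii solved it for commutative $C^*$-algebras: a closed ideal is projective exactly when its spectrum is paracompact \cite{Hel70}. In a separable $C^*$-algebra every closed left ideal is projective (see \cite{Hel17}).

For the algebras of harmonic analysis, attention has gone mainly to individual modules. Dales and Polyakov \cite{DP} treated a list of standard modules over the group algebra $L^1(G)$. Forrest, Lee and Samei \cite{FLS} did the same for the Fourier algebra $A(G)$ in the category of operator spaces, and found that projectivity usually forces $G$ to be discrete. Among ideals, two cases are well understood. If $G$ is compact, then $L^1(G)$ is biprojective and all of its closed ideals are projective \cite{Hel}. The second case is the augmentation ideal, which is flat exactly when the second bounded cohomology of $G$ vanishes for all dual coefficients. Using the Gaboriau--Lyons theorem, Monod \cite[Corollary 5.10]{Mon} showed that a discrete group with this property is amenable, and Monod and Zhou \cite{MZ} have recently extended this to all degrees. Both arguments concern bounded cohomology, and they do not apply directly to a general ideal, which need not be complemented or be attached to any subgroup. We know of no earlier description of the projective closed ideals, even for $\ell^1(\mathbb{Z})$.

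Our main result solves the problem for all discrete groups. \emph{A closed two-sided ideal of $\ell^1(G)$ is projective as a left module if and only if it is generated by a central idempotent} (Theorem \ref{thm-proj}). In particular, the group algebra of a torsion-free group has no non-trivial projective closed ideal. The purely algebraic situation is very different: every ideal of the complex group ring of a free group is a free module.

For flatness the answer depends on the group. If $G$ is amenable, then every closed ideal of $\ell^1(G)$ is flat \cite{Hel}. For an arbitrary discrete group we obtain an obstruction in terms of the Furstenberg boundary (Theorem \ref{thm-flat}). It shows that \emph{if $C^*_r(G)$ is simple, then $\ell^1(G)$ has no non-trivial flat closed ideal}. For the augmentation ideal it recovers the degree two statement of \cite{Mon} without measured group theory.

For Fourier algebras, we prove that \emph{the hull of an operator projective closed ideal of $A(G)$ is open}, in a uniform sense, for every locally compact group (Theorem \ref{thm-hull}). Thus no non-trivial closed ideal is operator projective when $G$ is connected. For amenable [SIN]-groups the uniform condition is also sufficient (Theorem \ref{thm-SIN}). It follows that \emph{for $G$ abelian, a closed ideal of $L^1(G)$ is projective if and only if its hull is a union of cosets of an open subgroup of $\widehat{G}$}.

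The main new ingredient is Proposition \ref{prop-main}, which uses a pigeonhole argument along long words to turn a splitting map into a substitute for a bounded approximate identity. Some familiar ideas enter as well. Group elements that pull finite supports apart are the switching elements of \cite{FHTV}, recently applied to $\ell^1(G)$ by Omland \cite{Om}; see also White \cite{Wh} on conjugacy classes and weak$^*$-closed ideals. Contraction on the boundary is the basic device of \cite{KK, BKKO}. The functions $\varphi_s$ in Section \ref{sec-Fourier} form what Helemskii calls the skeleton of a projective ideal \cite{Hel}.

\section{Preliminaries}

By an \emph{ideal} we mean a closed two-sided ideal. It is \emph{non-trivial} if it is neither zero nor the whole algebra. Projectivity and flatness refer to left modules in the usual relative theory. We write $\otimes^\gamma$ and $\prt$ for the Banach space and operator space projective tensor products, and $\mathcal{A}_+$ for the unitization of $\mathcal{A}$. The following standard criteria (\cite{Hel}, \cite[Section 3]{FLS}) may be taken as definitions.

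\begin{prop}\label{prop-criteria}
Let $X$ be a left Banach $\mathcal{A}$-module.
\begin{enumerate}
\item[(i)] $X$ is projective if and only if the multiplication map $\pi:\mathcal{A}_+\otimes^\gamma X\to X$ has a right inverse which is a bounded module map. Operator projectivity is characterized in the same way, using $\prt$ and completely bounded maps.
\item[(ii)] $X$ is flat if and only if there is a bounded module map $\rho:X\to(\mathcal{A}_+\otimes^\gamma X)^{**}$ such that $\pi^{**}\rho$ is the canonical embedding.
\end{enumerate}
If $\mathcal{A}$ and $X$ are unital, then $\mathcal{A}_+$ may be replaced by $\mathcal{A}$.
\end{prop}

Let $G$ be locally compact, with left regular representation $\lambda$. The Fourier algebra $A(G)$ is the predual of $VN(G)$, and $A(G)\prt A(G)=A(G\times G)$. It is a regular algebra with spectrum $G$, and its compactly supported elements are dense \cite{Eym}. For an ideal $I$ of $A(G)$, let $U(I)$ be the complement of its hull. By regularity, $I$ contains every element of $A(G)$ with compact support in $U(I)$. We will use a theorem of Akemann \cite[Theorem II.2]{Ake}.

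\begin{prop}\label{prop-Akemann}
Let $K$ be a bounded subset of the predual of a von Neumann algebra. Suppose that $\varphi(p_j)\to0$ uniformly in $\varphi\in K$ for every sequence $(p_j)$ of pairwise orthogonal projections. Then there is a normal positive functional $\omega$ with the following property. For each $\eps>0$ there is $\delta>0$ such that $|\varphi(a)|<\eps$ whenever $\varphi\in K$, $\|a\|\le1$ and $\omega(a^*a+aa^*)<\delta$.
\end{prop}

Now let $G$ be discrete. We identify each element of $G$ with its point mass in $\ell^1(G)$, and write convolution as a product. For a subgroup $H$ we put $E_Hf=f1_H$, where this product is pointwise.

Let $\Delta$ be the normal subgroup of elements with finite conjugacy class. Its finitely generated subgroups are virtually abelian, so $\Delta$ is amenable. The centre $Z$ of $\ell^1(G)$ consists of the summable class functions, and these are supported in $\Delta$. For $f\in\ell^1(G)$, let $f^\natural\in Z$ be obtained by averaging $E_\Delta f$ over each conjugacy class. The map $f\mapsto f^\natural$ is the restriction of the centre-valued trace of $VN(G)$, so it is positive and $Z$-linear. Let $\Omega$ be the Gelfand spectrum of $Z$, and put
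$$\tau_\omega(f)=\omega(f^\natural)\qquad(\omega\in\Omega,\ f\in\ell^1(G)).$$

\begin{lem}\label{lem-centre}
Let $G$ be a discrete group.
\begin{enumerate}
\item[(i)] If $u$ belongs to an ideal $I$ of $\ell^1(G)$, then $u^\natural$ is a norm limit of elements $E_\Delta u_n$ with $u_n\in I$ and $\|u_n\|\le\|u\|$.
\item[(ii)] The Gelfand transform identifies the closure of $Z$ in $C^*_r(G)$ with $C(\Omega)$. Each $\tau_\omega$ is a state, and there is a probability measure $\mu$ of full support on $\Omega$ such that $f(e)=\int\tau_\omega(f)\,d\mu(\omega)$ for all $f\in\ell^1(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose a finite conjugation invariant subset of $\Delta$ which carries nearly all of $E_\Delta u$. Its centralizer is a normal subgroup of finite index. Average the conjugates of $u$ over a transversal of this subgroup.

(ii) If $v\in Z$ is finitely supported, then its support generates a group of polynomial growth. By the Cauchy--Schwarz inequality, $\|v^n\|_1\le P(n)\|\lambda(v)\|^n$ for some polynomial $P$. Hence $|\omega(v)|\le\|\lambda(v)\|$ for all $\omega\in\Omega$, and by density this holds for all $v\in Z$. So every character of $Z$ extends to its $C^*$-closure, which gives the first two assertions. The measure $\mu$ represents the canonical trace, which is faithful.
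\end{proof}

Finally, we recall some facts about the Furstenberg boundary $\partial G$ (see \cite{KK} and \cite[Sections 2 and 3]{BKKO}). It is a totally disconnected compact $G$-space, and the weak$^*$ closure of the orbit of any probability measure on it contains every point mass. The stabilizers $G_\xi$ of its points are amenable. Their intersection is the amenable radical $R(G)$, and $\partial G=\partial(G/R(G))$. The group $G$ is \emph{$C^*$-simple}, meaning that $C^*_r(G)$ is simple, if and only if all these stabilizers are trivial.

\section{General theory related to projectivity and flatness}

Throughout this section $G$ is discrete and $H$ is a subgroup of $G$.

Let $W$ be a Banach space on which $G$ acts by linear isometries. We denote by $M(W)$ the space of finitely additive $W$-valued measures of bounded variation, defined on all subsets of $G$, with norm $\|m\|=|m|(G)$. The formula
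$$(gm)(S)=g\cdot m(g^{-1}S)$$
makes $M(W)$ an $\ell^1(G)$-module, and $m\mapsto m(G)$ is a module map into $W$. We write $m|_O$ for the measure $S\mapsto m(S\cap O)$, and regard $\ell^1(G,W)$ as a submodule of $M(W)$.

Let $I$ be an ideal of $\ell^1(G)$. A \emph{splitting} of $I$ is a bounded module map $\rho:I\to M(I^{**})$ such that $\rho(f)(G)=f$ for all $f\in I$.

\begin{lem}\label{lem-splitting}
A flat ideal of $\ell^1(G)$ has a splitting. A projective ideal has a splitting with values in $\ell^1(G,I)$.
\end{lem}

\begin{proof}
Identify $\ell^1(G)\otimes^\gamma I$ with $\ell^1(G,I)$ by sending $g\otimes f$ to the mass $gf$ placed at $g$. This is a module isomorphism, and it turns $\pi$ into $m\mapsto m(G)$. An element $\Lambda$ of the bidual $\ell^\infty(G,I^*)^*$ defines a measure $m\in M(I^{**})$ of norm at most $\|\Lambda\|$ by $\la m(S),\phi\ra=\Lambda(1_S\otimes\phi)$. This assignment is a module map, and $m(G)=\pi^{**}\Lambda$. Now apply Proposition \ref{prop-criteria}.
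\end{proof}

\begin{defn}
A subset of $M(W)$ is \emph{$H$-separated} if the following holds. Given finitely many of its elements $m_1,\dots,m_r$, a finite set $F\subseteq G\setminus H$ and $\eps>0$, there are $k\in G$ and $O\subseteq G$ such that
$$sO\cap O=\emptyset\quad(s\in F),\qquad |km_j|(G\setminus O)\le\eps\quad(1\le j\le r).$$
\end{defn}

\begin{lem}\label{lem-separated}
The space $\ell^1(G,W)$ is $\Delta$-separated. The whole space $M(W)$ is $G_\xi$-separated for every $\xi\in\partial G$.
\end{lem}

\begin{proof}
In the first case, choose a finite set $D$ with $|m_j|(G\setminus D)\le\eps$ for all $j$. For $s\notin\Delta$, the set $\{k:k^{-1}sk\in DD^{-1}\}$ is a finite union of cosets of the centralizer of $s$, which has infinite index. By Neumann's lemma \cite{Neu}, finitely many cosets of subgroups of infinite index cannot cover $G$. So we can choose $k$ outside these sets for all $s\in F$, and take $O=kD$.

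In the second case, choose a clopen neighbourhood $V$ of $\xi$ with $sV\cap V=\emptyset$ for $s\in F$, and put $O=\{g:g\xi\in V\}$. The image of $\sum_j|m_j|$ under $g\mapsto g\xi$ is a finitely additive measure on the clopen subsets of $\partial G$, so it defines a finite Radon measure $\nu$. There is $k$ with $(k\nu)(\partial G\setminus V)\le\eps$, and this $k$ works.
\end{proof}

Separation allows us to recover $E_Hu$ from $u$ by restricting measures.

\begin{lem}\label{lem-extract}
Let $F\subseteq G$ be finite, suppose that $sO\cap O=\emptyset$ for all $s\in F^{-1}F\setminus H$, and put $O'=(F\cap H)O$. Let $T:\ell^1(G)\to M(W)$ be a bounded linear map such that $|T(s)|(G\setminus sO)\le\eps$ for $s\in F$. If $\|u\|\le1$ and $u$ has mass at most $\eps$ outside $F$, then
$$\big\|T(u)|_{O'}-T(E_Hu)\big\|\le(1+\|T\|)\eps.$$
\end{lem}

\begin{proof}
We have $sO\subseteq O'$ for $s\in F\cap H$, and $sO\cap O'=\emptyset$ for $s\in F\setminus H$. So the norm of $T(s)|_{O'}-1_H(s)T(s)$ is at most $\eps$ for $s\in F$. It is at most $\|T\|$ for every $s$. Multiply by $u(s)$ and sum.
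\end{proof}

For an ideal $I$, let $Z_H(I)$ be the set of all $v\in Z$ which are norm limits of sequences $E_Hu_n$ with $(u_n)$ bounded in $I$.

\begin{lem}\label{lem-annihilate}
Suppose that $\{m\}$ is $H$-separated and that $fm=0$ for all $f\in I$. Then
$$\inf_{k\in G}\|(E_Hu)km\|=0\qquad(u\in I).$$
In particular, $vm=0$ for all $v\in Z_H(I)$.
\end{lem}

\begin{proof}
Assume that $\|u\|\le1$. Let $F$ be a finite set outside which $u$ has mass at most $\eps$, and choose $k$ and $O$ for $m$, $F^{-1}F\setminus H$ and $\eps$. Apply Lemma \ref{lem-extract} to $T(x)=xkm$, noting that $T(u)=0$ because $uk\in I$. The last assertion follows since $\|vkm\|=\|vm\|$ for central $v$.
\end{proof}

We can now prove the main result of this section. When $v$ is the identity of $\ell^1(G)$, its conclusion is equivalent to the existence of a bounded right approximate identity in $I$.

\begin{prop}\label{prop-main}
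Let $I$ be an ideal of $\ell^1(G)$ with a splitting $\rho$ whose range is $H$-separated. Then for every $v\in Z_H(I)$ there is $b\in I^{**}$ such that
$$fb=v^2f\qquad(f\in I).$$
\end{prop}

\begin{proof}
After scaling, $v$ is a limit of elements $E_Hu$ with $u\in I$ and $\|u\|\le1$. Put $C=\max(1,\|\rho\|)$. Fix $f_1,\dots,f_r$ in the unit ball of $I$, and $\eps>0$. We write $\approx$ for equality up to an error of norm at most $K\eps$, where $K$ depends only on $C$. By weak$^*$ compactness, it is enough to find $b\in I^{**}$ with $\|b\|\le C$ and $f_jb\approx v^2f_j$ for all $j$.

\smallskip
{\it Step I: the words.} Choose $u\in I$ with $\|u\|\le1$ and $\|E_Hu-v\|\le\eps$. Choose a finite set $F\ni e$ outside which each of $u,f_1,\dots,f_r$ has mass at most $\eps$. Put $S=FF$, fix an integer $n\ge|S|/\eps$, and let
$$\F=\{tu:t\in F\}\cup\{f_1v,\dots,f_rv\}\subseteq I.$$
We choose $k_i\in G$ and $O_i\subseteq G$ for $i=n,n-1,\dots,0$, in this order, starting with $k_n=e$ and $O_n=\emptyset$. Suppose that $k_{i+1},\dots,k_n$ have been chosen. An \emph{$i$-word} is a product
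$$x_{i+1}k_{i+1}x_{i+2}k_{i+2}\cdots x_nk_n$$
in which one of the $x_l$ belongs to $\F\cup v\F$ and the others belong to $S$. There are finitely many $i$-words, and they lie in the unit ball of $I$. So we can choose $k_i$ and $O_i$ such that $sO_i\cap O_i=\emptyset$ for all $s\in F^{-1}F\setminus H$, and
\begin{equation}\label{eq-words}
|k_i\rho(w)|(G\setminus O_i)\le\eps/n\quad\text{for every $i$-word }w.
\end{equation}
Put $O_i'=(F\cap H)O_i$.

\smallskip
{\it Step II: an approximate extension of $v\rho$.} Define a linear map of norm at most $C$ on all of $\ell^1(G)$ by
$$\beta(x)=k_0^{-1}\big(\rho(uk_0x)|_{O_0'}\big).$$
If $w$ is a $0$-word, then $\rho(uk_0w)=uk_0\rho(w)$. Lemma \ref{lem-extract}, applied to $x\mapsto xk_0\rho(w)$, shows that the restriction of this measure to $O_0'$ is $\approx vk_0\rho(w)$. As $v$ is central,
\begin{equation}\label{eq-beta}
\beta(w)\approx\rho(vw)\quad\text{for every $0$-word }w.
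\end{equation}

\smallskip
{\it Step III: the choice of a position.} For $(s_1,\dots,s_n)\in S^n$, define decreasing sets by $\Theta_0=G$ and
$$\Theta_i=\Theta_{i-1}\cap s_1k_1\cdots s_{i-1}k_{i-1}s_iO_i.$$
The differences $\Theta_{i-1}\setminus\Theta_i$ are disjoint, so
$$\sum_{i=1}^n|\beta(s_1k_1\cdots s_nk_n)|(\Theta_{i-1}\setminus\Theta_i)\le C.$$
Average this over $S^n$. We obtain an index $i$, and values of the coordinates $s_l$ with $l\ne i$, for which the average of the $i$-th term over $s_i\in S$ is at most $C/n$. That term is then at most $C|S|/n\le C\eps$ for every $s_i\in S$.

Fix these values, and put
$$p=s_1k_1\cdots s_{i-1}k_{i-1},\qquad y=k_is_{i+1}k_{i+1}\cdots s_nk_n,\qquad\Theta=\Theta_{i-1}.$$
None of these depends on $s_i$. The linear map
$$T(x)=p^{-1}\big(\beta(pxy)|_\Theta\big)\qquad(x\in\ell^1(G))$$
has norm at most $C$, and our choice says that
\begin{equation}\label{eq-local}
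|T(s)|(G\setminus sO_i)\le C\eps\qquad(s\in S).
\end{equation}

Let $f\in\F$. By \eqref{eq-beta}, $\beta(pfy)\approx\rho(pvfy)$. For each $l$ with $1\le l<i$, we can write $\rho(pvfy)=s_1k_1\cdots s_lk_l\rho(w)$ with $w$ an $l$-word. By \eqref{eq-words}, this measure has mass at most $\eps/n$ outside $s_1k_1\cdots s_lO_l$. Hence it has mass at most $\eps$ outside $\Theta$, and so
\begin{equation}\label{eq-T}
T(f)\approx\rho(vfy)\qquad(f\in\F).
\end{equation}

\smallskip
{\it Step IV: equivariance.} Let $t\in F$. Since $tF\subseteq S$, the estimate \eqref{eq-local} allows us to apply Lemma \ref{lem-extract} to the map $x\mapsto t^{-1}T(tx)$. Together with \eqref{eq-T}, this gives
$$t^{-1}T(tv)\approx t^{-1}T(tE_Hu)\approx\big(t^{-1}T(tu)\big)|_{O_i'}\approx\rho(vuy)|_{O_i'}.$$
The right side does not depend on $t$. Comparing with $t=e$, we get $T(tv)\approx tT(v)$ for all $t\in F$. Multiply by $f_j(t)$ and sum over $t$. As $f_j$ has mass at most $\eps$ outside $F$,
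$$f_jT(v)\approx T(f_jv)\approx\rho(v^2f_jy).$$
Evaluating these measures on $G$ gives $f_j\cdot T(v)(G)\approx v^2f_jy$. So $b=T(v)(G)\,y^{-1}$ has the required properties.
\end{proof}

\section{The ideals of $\ell^1(G)$}

\subsection{Projectivity of ideals in $\ell^1(G)$}

We first show that a projective ideal contains many central elements.

\begin{prop}\label{prop-central}
Let $G$ be a discrete group and let $I$ be a projective ideal of $\ell^1(G)$. Then $(u^\natural)^4\in I$ for every $u\in I$.
\end{prop}

\begin{proof}
Put $v=u^\natural$. By Lemma \ref{lem-centre}, $v\in Z_\Delta(I)$. Let $\rho:I\to\ell^1(G,I)$ be a splitting. By Lemma \ref{lem-separated} and Proposition \ref{prop-main}, there is $b\in I^{**}$ with $fb=v^2f$ for all $f\in I$.

Take a bounded net $(b_\alpha)$ in $I$ which converges weak$^*$ to $b$. Then $f\rho(b_\alpha)=\rho(fb_\alpha)$ converges weakly to $\rho(v^2f)$. After passing to a subnet, $\rho(b_\alpha)$ converges weak$^*$ at each point of $G$ to some $c\in\ell^1(G,I^{**})$. The action of a fixed summable function preserves such limits of bounded nets, so
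\begin{equation}\label{eq-c}
fc=\rho(v^2f)\in\ell^1(G,I)\qquad(f\in I).
\end{equation}
Thus the image of $c$ in $\ell^1(G,I^{**}/I)$ is annihilated by $I$. By Lemma \ref{lem-annihilate} it is annihilated by $v$. Therefore $vc\in\ell^1(G,I)$, and $a=(vc)(G)$ belongs to $I$.

By \eqref{eq-c}, $f(v^3-a)=0$ for all $f\in I$. Lemma \ref{lem-annihilate}, applied now in $\ell^1(G,\mathbb{C})$, gives $v(v^3-a)=0$. Hence $v^4=va\in I$.
\end{proof}

To study the hull of $I\cap Z$ we need an $\ell^2$ estimate. Let $\sigma:I\to\ell^1(G)\otimes^\gamma I$ be a module right inverse of multiplication, with norm $C$. Write $\sigma(f)=\sum_gg\otimes\sigma_g(f)$ with $\sigma_g(f)\in I$, and define $a_t(f)\in\ell^1(G)$ by $a_t(f)(g)=\sigma_g(f)(t)$. Each $a_t$ is a left module map, and
\begin{equation}\label{eq-at}
f=\sum_{t\in G}a_t(f)\,t,\qquad\sum_{t\in G}\|a_t(f)\|_1\le C\|f\|_1.
\end{equation}

\begin{lem}\label{lem-tight}
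For $f\in I\cap Z$ we have $\sum_t\|a_t(f)\|_2\le C\|f\|_2$. Moreover, there is a finite set $F\subseteq G$ such that
$$\sum_{t\notin F}\|a_t(f)\|_2\le\tfrac14\|f\|_2\qquad(f\in I\cap Z).$$
\end{lem}

\begin{proof}
For a finite non-empty set $D\subseteq\Delta$, put $\gamma_D=\sum_{d\in D}\gamma_d\,d$, where the $\gamma_d$ are independent standard complex Gaussian variables. With $\kappa=\mathbb{E}|\gamma_d|$, define
$$N_D(h)=\frac{\mathbb{E}\|\gamma_Dh\|_1}{\kappa|D|}=\frac1{|D|}\sum_{x\in G}\Big(\sum_{d\in D}|h(d^{-1}x)|^2\Big)^{1/2}\qquad(h\in\ell^1(G)).$$
This is a seminorm bounded by $\|\cdot\|_1$. Along a right F{\o}lner net of $\Delta$ it converges to
$$N(h)=\sum_{\Delta g\in\Delta\backslash G}\|h1_{\Delta g}\|_2.$$
This is immediate for finitely supported $h$, and the general case follows by density. Applying \eqref{eq-at} to $\gamma_Df$, taking expectations and passing to the limit, we get $\sum_tN(a_t(f))\le CN(f)$. We always have $N(h)\ge\|h\|_2$, with equality when $h$ is supported in $\Delta$. This proves the first assertion.

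Suppose that the second assertion fails. Then there are disjoint finite sets $F_j$, and elements $f_j\in I\cap Z$ with $\|f_j\|_2=1$, such that $\sum_{t\in F_j}\|a_t(f_j)\|_2>1/4$. With independent random signs $\eps_j$,
$$\frac n4\le\mathbb{E}\sum_t\Big\|a_t\Big(\sum_{j=1}^n\eps_jf_j\Big)\Big\|_2\le C\sqrt n,$$
which is false for large $n$.
\end{proof}

\begin{thm}\label{thm-proj}
Let $G$ be a discrete group. An ideal $I$ of $\ell^1(G)$ is projective if and only if $I=z\ell^1(G)$ for a central idempotent $z\in\ell^1(G)$.
\end{thm}

\begin{proof}
An ideal of this form is a direct summand of $\ell^1(G)$, so it is projective.

Conversely, let $I$ be projective. Let $U\subseteq\Omega$ be the complement of the hull of $I\cap Z$. By Proposition \ref{prop-central},
\begin{equation}\label{eq-vanish}
\tau_\omega(I)=0\qquad(\omega\in\Omega\setminus U).
\end{equation}
We claim that the open set $U$ is closed. Suppose that $\omega\in\overline U\setminus U$, and let $(\pi_\omega,\mathcal{H},\eta)$ be the GNS triple of $\tau_\omega$. Since $I$ is two-sided, \eqref{eq-vanish} gives $\pi_\omega(I)=0$.

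Let $F$ be as in Lemma \ref{lem-tight}. For $f\in Z$ and $s,t\in G$, the inner product in $\ell^2(G)$ satisfies
$$\la ft^{-1},fs^{-1}\ra=\int_\Omega\tau_{\omega'}(t^{-1}s)\,|\omega'(f)|^2\,d\mu(\omega').$$
By Lemma \ref{lem-centre}, $I\cap Z$ is uniformly dense in $C_0(U)$, and $\mu$ has full support. So we can choose $f\in I\cap Z$ with $\|f\|_2=1$ such that the measure $|\omega'(f)|^2d\mu(\omega')$ is concentrated as close to $\omega$ as we wish. The numbers $\la ft^{-1},fs^{-1}\ra$, for $s,t\in F$, are then as close as we wish to $\la\pi_\omega(s)\eta,\pi_\omega(t)\eta\ra$.

If two families of vectors indexed by $F$ have close Gram matrices, then a contraction carries the first close to the second. Indeed, write the associated operators on $\mathbb{C}^F$ in polar form $V_1P_1$ and $V_2P_2$. Then $P_1$ is close to $P_2$, and we may take $V_2V_1^*$. Applying this in the conjugate space of $\mathcal{H}$, we can choose $f$ as above and a conjugate linear contraction $V:\mathcal{H}\to\ell^2(G)$ such that
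$$\|ft^{-1}-V\pi_\omega(t)\eta\|_2\le\frac1{4C}\qquad(t\in F).$$
For each $g\in G$, the function $t\mapsto\overline{(V\pi_\omega(t)\eta)(g)}$ is a coefficient of $\pi_\omega$ bounded by $1$. It therefore annihilates $\sigma_g(f)\in I$. Summing over $g$, we obtain $\sum_t\la a_t(f),V\pi_\omega(t)\eta\ra=0$. By \eqref{eq-at} and Lemma \ref{lem-tight},
$$1=\la f,f\ra=\sum_t\big\la a_t(f),\,ft^{-1}-V\pi_\omega(t)\eta\big\ra\le C\cdot\frac1{4C}+2\cdot\frac14.$$
This contradiction proves the claim.

By the Shilov idempotent theorem, there is an idempotent $z\in Z$ with Gelfand transform $1_U$. The ideal $z(I\cap Z)$ of the unital algebra $zZ$ lies in no maximal ideal, so $z\in I$. Let $f\in(1-z)I$. Then $\tau_\omega(f)=0$ for $\omega\in U$ by $Z$-linearity, and for $\omega\notin U$ by \eqref{eq-vanish}. Hence $f(e)=0$. As $(1-z)I$ is translation invariant, it is zero. Thus $I=z\ell^1(G)$.
\end{proof}

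\begin{cor}\label{cor-torsionfree}
If $G$ has no finite normal subgroup other than $\{e\}$, then $\ell^1(G)$ has no non-trivial projective ideal.
\end{cor}

\begin{proof}
In this case $\Delta$ is torsion-free and abelian \cite[Chapter 4]{Pas}. Its dual group is connected, so $\ell^1(\Delta)$ has no idempotents other than $0$ and $1$.
\end{proof}

\begin{rem}{\rm
The theorem fails for left ideals. Let $a,b$ freely generate $\mathbb{F}_2$, and put $f=e+a+b$. The map $x\mapsto xf$ is the adjacency operator between the two halves of the $3$-regular tree. Its adjoint is onto $\ell^\infty$, as one sees by solving outwards from a root and dividing each required sum equally among the children. So $\ell^1(\mathbb{F}_2)f$ is a closed left ideal which is free of rank one. It is proper, because the character with $a\mapsto e^{2\pi i/3}$ and $b\mapsto e^{4\pi i/3}$ annihilates it. It is not generated by an idempotent, because $\ell^1(\mathbb{F}_2)$ has none other than $0$ and $1$.}
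\end{rem}

\subsection{Flatness of ideals in $\ell^1(G)$}

The splitting of a flat ideal need not take values in $\ell^1(G,I)$, so we replace $\Delta$ by a boundary stabilizer.

\begin{thm}\label{thm-flat}
Let $G$ be a discrete group, let $H=G_\xi$ for some $\xi\in\partial G$, and let $I$ be a flat ideal of $\ell^1(G)$. Then every central idempotent of $\ell^1(G)$ which belongs to $E_H(I)$ belongs to $I$. In particular, if $I\ne\ell^1(G)$, then $E_H(I)\ne\ell^1(H)$.
\end{thm}

\begin{proof}
Let $z$ be such an idempotent. By Lemmas \ref{lem-splitting} and \ref{lem-separated} and Proposition \ref{prop-main}, there is $b\in I^{**}$ with $f(z-b)=0$ for all $f\in I$. Regard $z-b$ as an element of $\ell^1(G)^{**}=M(\mathbb{C})$. Lemma \ref{lem-annihilate} gives $z(z-b)=0$. Hence $z=zb$ lies in $I^{**}\cap\ell^1(G)=I$.
\end{proof}

\begin{cor}\label{cor-simple}
If $G$ is $C^*$-simple, then $\ell^1(G)$ has no non-trivial flat ideal. More generally, suppose that $G/N$ is $C^*$-simple for a finite normal subgroup $N$. Then every flat ideal of $\ell^1(G)$ is generated by a central idempotent supported in $N$.
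\end{cor}

\begin{proof}
All boundary stabilizers equal $N$. The ideal $E_N(I)$ of the finite dimensional semisimple algebra $\ell^1(N)$ is invariant under conjugation by $G$, so its identity $z$ is central in $\ell^1(G)$. By Theorem \ref{thm-flat}, $z\in I$. The map $E_N$ vanishes on the translation invariant space $(1-z)I$, so this space is zero.
\end{proof}

This applies to non-abelian free groups and, more generally, to non-elementary hyperbolic groups and to linear groups with finite amenable radical (see \cite{BKKO}).

\begin{rem}{\rm
Let $N$ be a non-amenable normal subgroup of an arbitrary discrete group $G$. Some $g\in N$ moves a point $\xi\in\partial G$, and then $E_{G_\xi}(e-g)=e$. So no proper ideal containing the kernel of $\ell^1(G)\to\ell^1(G/N)$ is flat. The case $N=G$ is the result of \cite{Mon} quoted in the introduction.}
\end{rem}

Ideals with a bounded right approximate identity are flat. For abelian groups they were determined in \cite{LRW}. For general discrete groups, their study reduces to the amenable radical.

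\begin{prop}\label{prop-bai}
If an ideal $I$ of $\ell^1(G)$ has a bounded right approximate identity, then $I$ is generated by $I\cap\ell^1(R(G))$.
\end{prop}

\begin{proof}
Let $b\in I^{**}$ be a weak$^*$ cluster point of the approximate identity, and put $m=e-b\in M(\mathbb{C})$. Then $Im=0$, and $\operatorname{dist}(x,I)\le\|xkm\|$ for all $x\in\ell^1(G)$ and $k\in G$. By Lemma \ref{lem-annihilate}, $E_{G_\xi}(I)\subseteq I$ for every $\xi\in\partial G$. Finite products of the maps $E_{G_\xi}$ converge strongly to $E_{R(G)}$, so $E_{R(G)}(I)\subseteq I$. Now decompose an element of $I$ along the cosets of $R(G)$.
\end{proof}

\section{The ideals of $A(G)$}\label{sec-Fourier}

\subsection{Operator projectivity of ideals in $A(G)$}

We begin with a necessary condition which holds for all groups.

\begin{thm}\label{thm-hull}
Let $G$ be a locally compact group, and let $I$ be an ideal of $A(G)$ which is either projective or operator projective. Then there is a neighbourhood $V$ of $e$ such that
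\begin{equation}\label{eq-uniform}
sV\cap Vs\subseteq U(I)\qquad(s\in U(I)).
\end{equation}
In particular, the hull of $I$ is open.
\end{thm}

\begin{proof}
In either case there is a bounded module map $\rho:I\to A(G)_+\prt I$ which is a right inverse of multiplication. Put $C=\|\rho\|$ and $U=U(I)$.

Given distinct points $s_1,\dots,s_n\in U$, choose a compact neighbourhood $W$ of $e$ such that the sets $s_jW$ are disjoint and $s_jWW^{-1}\subseteq U$. Put $\zeta=1_W/\|1_W\|_2$ and $u(x)=\la\lambda(x)\zeta,\sum_j\lambda(s_j)\zeta\ra$. Then
\begin{equation}\label{eq-test}
u\in I,\qquad u(s_1)=\dots=u(s_n)=1,\qquad\|u\|\le\sqrt n.
\end{equation}

Let $\chi_s$ denote evaluation at $s$, extended to $A(G)_+$. For $s\in U$, choose $w\in I$ with $w(s)=\|w\|=1$, and put $\varphi_s=(\chi_s\otimes\mathrm{id})\rho(w)$. Then $\varphi_s\in I$, $\|\varphi_s\|\le C$ and $\varphi_s(s)=1$. Since $w\rho(u)=\rho(wu)=u\rho(w)$, we have
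$$(\chi_s\otimes\mathrm{id})\rho(u)=u(s)\varphi_s\qquad(u\in I).$$

We claim that $\{\varphi_s:s\in U\}$ satisfies the hypothesis of Proposition \ref{prop-Akemann}. If not, there are $\delta>0$, pairwise orthogonal projections $p_j\in VN(G)$ and points $s_j\in U$ with $|\la p_j,\varphi_{s_j}\ra|\ge\delta$. Each point occurs only finitely often, so we may assume that the $s_j$ are distinct. Choose unimodular scalars $c_j$ with $c_j\la p_j,\varphi_{s_j}\ra\ge\delta$. The operators $\sum_{j\le n}c_j\lambda(s_j)\otimes p_j$ and $\sum_{j\le n}c_jp_j$ are contractions. Hence the functional $\sum_{j\le n}c_j\chi_{s_j}\otimes p_j$ is contractive on
$$A(G)_+\prt A(G)=A(G\times G)\oplus_1A(G),$$
and therefore on $A(G)_+\prt I$. Applying it to $\rho(u)$, with $u$ as in \eqref{eq-test}, gives $n\delta\le C\sqrt n$. This fails for large $n$, and the claim follows.

Let $\omega$ be the positive definite function in $A(G)$ given by Proposition \ref{prop-Akemann}. For $a=\frac12(\lambda(s)-\lambda(t))$ we have
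$$\omega(a^*a+aa^*)=\omega(e)-\tfrac12\operatorname{Re}\big(\omega(s^{-1}t)+\omega(ts^{-1})\big).$$
Since $\omega$ is continuous, there is a symmetric neighbourhood $V$ of $e$ such that $|\varphi_s(s)-\varphi_s(t)|<1$ for all $s\in U$ and $t\in sV\cap Vs$. For such $t$ we have $\varphi_s(t)\ne0$, so $t\in U$. This is \eqref{eq-uniform}. The relation $t\in sV\cap Vs$ is symmetric in $s$ and $t$, so the complement of $U$ is open as well.
\end{proof}

\begin{cor}\label{cor-connected}
If $G$ is almost connected, then every operator projective ideal of $A(G)$ is a direct summand of $A(G)$. If $G$ is connected, then $A(G)$ has no non-trivial operator projective ideal.
\end{cor}

\begin{proof}
The clopen set $U=U(I)$ is the preimage of a clopen subset of the profinite group of components of $G$. So it is a union of cosets of an open subgroup of finite index, and $1_U$ is a multiplier of $A(G)$. The ideal $I$ lies in $1_UA(G)$ and contains all compactly supported elements of this space. Hence $I=1_UA(G)$.
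\end{proof}

Recall that $G$ is a [SIN]-group if $e$ has a base of conjugation invariant neighbourhoods. For amenable groups in this class the answer is complete.

\begin{thm}\label{thm-SIN}
Let $G$ be an amenable {\rm[SIN]}-group. An ideal $I$ of $A(G)$ is operator projective if and only if its hull is a union of cosets of an open normal subgroup.
\end{thm}

\begin{proof}
If $I$ is operator projective, take $V$ in \eqref{eq-uniform} symmetric and invariant. Then $U(I)V=U(I)$, and $V$ generates the required subgroup.

Conversely, suppose that $U(I)$ is a union of cosets of an open normal subgroup $N$. Since $G$ is amenable, $A(G)$ has an approximate identity of compactly supported functions \cite{Lep}. So $I$ is the closed span of the spaces $1_DA(G)$, where $D$ runs over the cosets of $N$ in $U(I)$.

By a result of Ruan and Xu (\cite{RX}; see \cite[Theorem 4.1]{FLS}), $A(G)$ is operator projective whenever $e$ has a compact invariant neighbourhood. Thus there is a completely bounded module map $\rho_0:A(G)\to A(G\times G)$ which is a right inverse of multiplication. The set $L=\{(s,t):s^{-1}t\in N\}$ is an open subgroup of $G\times G$ containing the diagonal. So $\rho(u)=1_L\rho_0(u)$ defines another such right inverse.

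If $u$ is supported in a coset $D$, the module property shows that $\rho(u)$ is supported in $D\times G$, and hence in $D\times D$. It follows that $\rho(I)$ lies in the closure of $A(G)\otimes I$ in $A(G\times G)$. As $VN(G)$ is injective, the restriction map $CB(A(G),VN(G))\to CB(I,VN(G))$ is a complete quotient map. Equivalently, $A(G)\prt I\to A(G\times G)$ is a complete isometry. So $\rho$ maps $I$ completely boundedly into $A(G)\prt I$, and $I$ is operator projective.
\end{proof}

\subsection{Projectivity of ideals in $L^1(G)$ for abelian $G$}

\begin{thm}\label{thm-abelian}
Let $G$ be a locally compact abelian group. An ideal of $L^1(G)$ is projective if and only if its hull is a union of cosets of an open subgroup of $\widehat G$. In particular, $L^1(\mathbb{R}^n\times\mathbb{Z}^m)$ has no non-trivial projective ideal.
\end{thm}

\begin{proof}
We have $L^1(G)=A(\widehat G)$, so the condition is necessary by Theorem \ref{thm-hull}. If it holds, then the ideal $I$ is operator projective by Theorem \ref{thm-SIN}. The operator space $A(\widehat G)_+$ is maximal, so $A(\widehat G)_+\prt I=A(\widehat G)_+\otimes^\gamma I$ as Banach spaces. Hence $I$ is projective.
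\end{proof}

\section{Open problems and Summary of the results}

The following questions are not settled by our methods.

\medskip
Q1. For an arbitrary locally compact group $G$, is every projective ideal of $L^1(G)$ induced from a conjugation invariant ideal of $L^1(K)$, where $K$ is a compact normal subgroup?

\medskip
Q2. For which discrete groups does $\ell^1(G)$ have no non-trivial flat ideal?

\smallskip
By Corollary \ref{cor-simple}, $C^*$-simplicity is sufficient. It is necessary that $R(G)$ be trivial, since the kernel of $\ell^1(G)\to\ell^1(G/R(G))$ has a bounded approximate identity.

\medskip
Q3. Suppose that every ideal of $A(G)$ is operator projective. Then $G$ is discrete by Theorem \ref{thm-hull}. Must $G$ be amenable?

\medskip
Table \ref{table-summary} lists the results. The last column describes the ideals which have the property named in the third column.

\begin{table}[ht]
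\caption{Summary of the results}\label{table-summary}
\begin{tabular}{|p{1.2cm}|p{2.6cm}|p{1.9cm}|p{5.2cm}|}
\hline Algebra & Group & Property & Ideals \\
\hline $\ell^1(G)$ & any discrete & projective & exactly those generated by a central idempotent \\
\hline $\ell^1(G)$ & $C^*$-simple & flat & only the trivial ones \\
\hline $L^1(G)$ & abelian & projective & exactly those whose hull is a union of cosets of an open subgroup \\
\hline $A(G)$ & any & op. proj. & the hull must be open \\
\hline $A(G)$ & connected & op. proj. & no non-trivial ones \\
\hline $A(G)$ & amenable [SIN] & op. proj. & exactly those whose hull is a union of cosets of an open normal subgroup \\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{Ake} C. A. Akemann, The dual space of an operator algebra, Trans. Amer. Math. Soc. \textbf{126} (1967), 286--302.

\bibitem{BKKO} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa, $C^*$-simplicity and the unique trace property for discrete groups, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 35--71.

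\bibitem{DP} H. G. Dales and M. E. Polyakov, Homological properties of modules over group algebras, Proc. London Math. Soc. (3) \textbf{89} (2004), 390--426.

\bibitem{Eym} P. Eymard, L'alg\`ebre de Fourier d'un groupe localement compact, Bull. Soc. Math. France \textbf{92} (1964), 181--236.

\bibitem{FLS} B. E. Forrest, H. H. Lee and E. Samei, Projectivity of modules over Fourier algebras, arXiv:0807.4361.

\bibitem{FHTV} J. Frisch, Y. Hartman, O. Tamuz and P. Vahidi Ferdowsi, Choquet--Deny groups and the infinite conjugacy class property, Ann. of Math. (2) \textbf{190} (2019), 307--320.

\bibitem{Hel70} A. Ya. Helemskii, A description of relatively projective ideals in the algebras $C(\Omega)$, Soviet Math. Dokl. \textbf{11} (1970), 1680--1683.

\bibitem{Hel} A. Ya. Helemskii, The homology of Banach and topological algebras, Kluwer, Dordrecht, 1989.

\bibitem{Hel17} A. Ya. Helemskii, Projective quantum modules and projective ideals of $C^*$-algebras, arXiv:1705.07123.

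\bibitem{KK} M. Kalantar and M. Kennedy, Boundaries of reduced $C^*$-algebras of discrete groups, J. Reine Angew. Math. \textbf{727} (2017), 247--267.

\bibitem{Lep} H. Leptin, Sur l'alg\`ebre de Fourier d'un groupe localement compact, C. R. Acad. Sci. Paris S\'er. A \textbf{266} (1968), 1180--1182.

\bibitem{LRW} T.-S. Liu, A. van Rooij and J.-K. Wang, Projections and approximate identities for ideals in group algebras, Trans. Amer. Math. Soc. \textbf{175} (1973), 469--482.

\bibitem{Mon} N. Monod, An invitation to bounded cohomology, Proceedings of the International Congress of Mathematicians (Madrid, 2006), Vol. II, 1183--1211.

\bibitem{MZ} N. Monod and Z. Zhou, Johnson's dimension problem, bounded cohomology of free groups, and a convex splitting, arXiv:2612.34396.

\bibitem{Neu} B. H. Neumann, Groups covered by permutable subsets, J. London Math. Soc. \textbf{29} (1954), 236--248.

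\bibitem{Om} T. Omland, Discrete hermitian groups are FC-hypercentral, arXiv:2610.40226.

\bibitem{Pas} D. S. Passman, The algebraic structure of group rings, Wiley, New York, 1977.

\bibitem{RX} Z.-J. Ruan and G. Xu, Splitting properties of operator bimodules and operator amenability of Kac algebras, Operator theory, operator algebras and related topics (Timi\c{s}oara, 1996), Theta Found., Bucharest, 1997, 193--216.

\bibitem{Wh} J. T. White, Weak$^*$-simplicity of convolution algebras on discrete groups, arXiv:2309.15570.

\end{thebibliography}

\end{document}
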